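\documentclass[reqno,a4paper]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[a4paper]{geometry}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\ct}{ct}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\numberwithin{equation}{section}

\title[Spherical shells and Ricci curvature]{Closeness to spheres of convex hypersurfaces under a lower Ricci curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega$ be a compact domain of dimension $n+1\ge3$ with $\Ric\ge nc$, $c\ge0$, whose boundary has normal curvatures at least $\lambda>0$. We prove that $\partial\Omega$ lies in a spherical shell of width less than $\pi/\sqrt{\lambda^2+c}$ and that $\diam\Omega\le(\pi+\frac12)/\sqrt{\lambda^2+c}$. Einstein examples show that the constant $\pi$ is optimal. For every $c>-\lambda^2$, the largest possible width and the largest possible diameter both tend to $\pi/\sqrt{\lambda^2+c}$ as $n\to\infty$, and the width falls short of this limit by a quantity of exact order $(\log n)/n$.
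\end{abstract}

\maketitle

\section*{Introduction}

By Blaschke's rolling theorem, a closed hypersurface of the Euclidean space with normal curvatures at least $\lambda>0$ is contained in a ball of radius $1/\lambda$. Such a hypersurface is also close to some sphere. A natural measure of this closeness is the width of the thinnest spherical shell that contains it.

In the Lobachevsky space of curvature $-1$, Borisenko and Miquel~\cite{BM} bounded the width by $\ln 2$ when $\lambda=1$. Borisenko and Drach~\cite{BD} found the sharp bounds in all spaces of constant curvature, the Euclidean one being $(\sqrt2-1)/\lambda$. They extended these bounds to simply connected manifolds whose sectional curvature is pinched and has constant sign. Drach later treated pinched normal curvatures~\cite{Dr1}, and proved the rolling theorem under lower bounds on the sectional curvature and the injectivity radius~\cite{Dr2}. Radius estimates of Ge and Li~\cite{GL}, based on a convexity theorem of Alexander and Bishop~\cite{AB}, give the width bounds of~\cite{BD} in Alexandrov spaces of curvature at least $0$ or $1$. All these results need a lower bound on the \emph{sectional} curvature.

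Much less is known when only the Ricci curvature is bounded below. The inradius is still controlled~\cite{Ka,Li}. However, even the compactness of a complete manifold with $\Ric\ge0$ and normal curvatures of the boundary at least $\lambda$ was a conjecture of M.~Li~\cite{Li} until it was proved by Yan and Zhu~\cite{YZ}. A second proof, by Fujitani~\cite{Fu}, gives in dimension $n+1$ the estimate
\begin{equation}\label{fuj}
\diam\Omega\le\frac1\lambda\sqrt{\frac{2(n+2)(n+3)}{n}}.
\end{equation}
This is the best earlier bound that we know for either the diameter or the width, and it grows with $n$.

Thus the question is whether the shell theorem of~\cite{BD} holds under a Ricci bound with a constant independent of the dimension, and what the best constant is. We answer it in the first part of the paper: for $\Ric\ge0$ the constant $\sqrt2-1$ must be replaced by exactly $\pi$. The proof also replaces the right-hand side of~\eqref{fuj} by $(\pi+\frac12)/\lambda$. In the second part we find the asymptotics of the extremal width and diameter for curvature bounds of either sign.

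\section{Preliminaries and statements of the main results}

Throughout, $(\Omega,g)$ is a compact connected Riemannian manifold of dimension $n+1$, $n\ge2$, with smooth non-empty boundary. For example, $\Omega$ may be a domain in an arbitrary Riemannian manifold $M^{n+1}$. We write $|PQ|$ for the intrinsic distance in $\Omega$. Distances in $M^{n+1}$ are not larger, and the distance to $\partial\Omega$ is the same, so our upper bounds also hold for them.

Fix $\lambda>0$ and $c>-\lambda^2$, and put
$$
\kappa:=\sqrt{\lambda^2+c}.
$$
We write $\Omega\in\mathcal C_n(c,\lambda)$ if $\Ric\ge nc\,g$ in $\Omega$ and all normal curvatures of $\partial\Omega$ are at least $\lambda$. The sign is chosen so that Euclidean balls have positive normal curvatures. Let $r:=\max\dist(\cdot,\partial\Omega)$ be the inradius. The width of the thinnest spherical shell containing $\partial\Omega$ is
$$
d(\Omega):=\min_{O\in\Omega}\Big(\max_{P\in\partial\Omega}|OP|-\min_{P\in\partial\Omega}|OP|\Big).
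$$
Taking for $O$ the center of an inscribed ball, we get $d(\Omega)\le\diam\Omega-r$.

\begin{theorem}\label{th1}
Let $\Omega\in\mathcal C_n(c,\lambda)$, where $c\ge0$ or, more generally, $nc\ge-\lambda^2$.
\begin{enumerate}
\item The hypersurface $\partial\Omega$ lies in a spherical shell, concentric with an inscribed ball, of width less than $\pi/\kappa$. More precisely,
$$
d(\Omega)\le\diam\Omega-r<\frac{\pi}{\sqrt{\lambda^2+c}}.
$$
\item The diameter satisfies
$$
\diam\Omega\le\frac{\pi+\frac12}{\sqrt{\lambda^2+c}}.
$$
\end{enumerate}
\end{theorem}

Nothing is assumed about the sectional curvature, the injectivity radius or the topology. For $c=0$ the second estimate is better than~\eqref{fuj} in every dimension. The first estimate cannot be improved uniformly in $n$, even for Einstein metrics.

\begin{theorem}\label{th2}
Let $\lambda>0$ and $c>-\lambda^2$. For every $n\ge3$ there is a manifold $\Omega_n$, diffeomorphic to $D^2\times S^{n-1}$, such that $\Ric=nc\,g$, all normal curvatures of $\partial\Omega_n$ equal $\lambda$, and
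$$
d(\Omega_n)\ge\frac\pi\kappa-O\Big(\frac{\log n}{n}\Big),\qquad n\to\infty.
$$
\end{theorem}

In large dimension these examples are nearly extremal for both the width and the diameter, whatever the sign of $c$. Denote by $d_n$ and $D_n$ the suprema of $d(\Omega)$ and $\diam\Omega$ over $\mathcal C_n(c,\lambda)$.

\begin{theorem}\label{th3}
Let $\lambda>0$ and $c>-\lambda^2$.
\begin{enumerate}
\item $\lim\limits_{n\to\infty}D_n=\pi/\kappa$.
\item There are positive constants $A_1,A_2,n_0$, depending only on $c$ and $\lambda$, such that for $n\ge n_0$
$$
\frac\pi\kappa-A_2\frac{\log n}{n}\le d_n\le\frac\pi\kappa-A_1\frac{\log n}{n}.
$$
\end{enumerate}
\end{theorem}

\begin{remark}
The condition $c>-\lambda^2$ is necessary. For $c=-1$, $\lambda=1$ the width is unbounded in each dimension $n+1\ge4$ (Remark~\ref{rem:horo}), so the bound $\ln2$ of~\cite{BM} has no Ricci counterpart there. Also, the normal curvatures cannot be replaced by the mean curvature, as long capped cylinders in the Euclidean space show.
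\end{remark}

\begin{remark}
Some questions remain open. We do not determine $d_n$ or $D_n$ for any fixed $n$. We expect that $\diam\Omega\le\pi/\kappa$ always holds, but we prove this only for $n=2$ under the assumptions of Theorem~\ref{th1} (see~\eqref{main}), and in the limit $n\to\infty$. For $c<0$, the inequality $d(\Omega)<\pi/\kappa$ is proved for $n\le\lambda^2/|c|$ and for $n\ge n_0$, but not in between.
\end{remark}

The idea of the proofs is to exchange the convexity of the boundary for interior curvature by a conformal change of the metric. The use of conformal geodesics in diameter estimates is due to Shen and Ye~\cite{SY}; see~\cite{AX} for bounds involving the oscillation of the conformal factor. Conformal factors built from the distance to the boundary were used by F.-Y.~Wang~\cite{Wa} in the opposite direction, to make a boundary convex.

\section{Proof of the estimate for the width of a spherical shell}

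\subsection{Auxiliary results}

Let $\sn_c$ solve $y''+cy=0$, $y(0)=0$, $y'(0)=1$, and let $\ct_c:=\sn_c'/\sn_c$. As in~\cite{BD}, $R$ denotes the radius of a circle of curvature $\lambda$ in the plane of curvature $c$. The function $h(t):=\ct_c(R-t)$ satisfies
$$
h'=h^2+c,\qquad h(0)=\lambda,
$$
and it increases to $+\infty$ on $[0,R)$.

Let $\Omega\in\mathcal C_n(c,\lambda)$ and $u:=\dist(\cdot,\partial\Omega)$. By the standard comparison for hypersurfaces~\cite{HK,Ka}, we have $r\le R$, and the volume density $J$ in the normal coordinates of $\partial\Omega$ satisfies $\partial_tJ\le-nh(t)J$ up to the cut locus. Since $u$ is not smooth, we need an approximation.

\begin{lemma}\label{lem:smooth}
Let $f\in C^\infty[0,r]$ satisfy $f(0)=0$, $f'(0)>0$, $0\le f'\le\Lambda$, and
$$
f''-nhf'\le-K<0\quad\text{on }[0,r).
$$
Then for every $\theta\in(0,1)$ there is $F\in C^\infty(\Omega)$ such that $F=\theta f(u)$ near $\partial\Omega$ and
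$$
0\le F\le f(r),\qquad|\nabla F|\le\Lambda,\qquad\Delta F\le-\theta^2K.
$$
\end{lemma}

\begin{proof}
Let $\chi\ge0$ be smooth and supported in the interior of $\Omega$. Integrate by parts along the normal geodesics. The term at the cut locus is non-negative, so
$$
\int_\Omega\langle\nabla f(u),\nabla\chi\rangle\ge-\int_\Omega(f''-nhf')(u)\,\chi\ge K\int_\Omega\chi.
$$
Thus $\Delta f(u)\le-K$ in the sense of distributions.

Embed $\Omega$ isometrically in a closed manifold of the same dimension. Extend $\theta f(u)$ to a Lipschitz function $\phi$ that is smooth outside a compact subset $S$ of the interior of $\Omega$. There are continuous functions $m_1,m_2$ on the closed manifold with $\Delta\phi\le m_1$ and $|\nabla\phi|\le m_2$, which equal $-\theta K$ and $\theta\Lambda$ on $\Omega$. For the heat semigroup $H_t$ we have
$$
\Delta H_t\phi\le H_tm_1,\qquad|\nabla H_t\phi|\le e^{bt}H_tm_2,
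$$
where $-b$ is a lower Ricci bound of the closed manifold (see~\cite[Chapter~3]{BGL} for the gradient estimate). As $t\to0$, $H_tm_i\to m_i$ and $H_t\phi\to\phi$ uniformly, and $H_t\phi\to\phi$ in $C^2$ away from $S$. Take a cut-off function $\chi$ that equals $1$ near $S$ and is supported in the interior of $\Omega$. For small $t$ the function $F=\chi H_t\phi+(1-\chi)\phi$ has the required properties.
\end{proof}

Call $F\in C^\infty(\Omega)$ \emph{admissible} if $F\ge0$ in $\Omega$, while $F=0$ and $|\nabla F|<\lambda$ on $\partial\Omega$. In the metric $e^{2F}g$ the normal curvatures of the boundary are then at least $\lambda-|\nabla F|>0$. Hence any two distinct points are joined by a curve minimizing $\int e^Fds$, which we call \emph{$F$-shortest}. It is a smooth geodesic of $e^{2F}g$, it can meet $\partial\Omega$ only at its ends, and it does so transversally.

We always parameterize such a curve $\gamma\colon[0,L]\to\Omega$ by the arc length $s$ of the \emph{original} metric. In particular, $L\ge|\gamma(0)\gamma(L)|$. Put
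$$
\beta:=1-\frac2n,\qquad\omega:=c-\frac{\Delta F}{n}-\frac{n-1}{n^2}|\nabla F|^2,\qquad I(\eta):=\int_0^Le^{\beta F}\big(\eta'^2-\omega\eta^2\big)ds.
$$
The first part of the next lemma is a form of the second variation inequality of~\cite{SY}.

\begin{lemma}\label{lem:second}
Let $F$ be admissible and let $\gamma$ be $F$-shortest.
\begin{enumerate}
\item $I(\eta)\ge0$ for every Lipschitz function $\eta$ with $\eta(0)=\eta(L)=0$.
\item Suppose that the ends $Y_0,Y_1$ of $\gamma$ are interior points and that $\Phi_i$ is smooth near $Y_i$. If $\gamma$ locally minimizes $\Phi_0(\gamma(0))+\int_\gamma e^Fds+\Phi_1(\gamma(L))$ among curves with free ends, then for every smooth $\eta$
$$
I(\eta)+\frac1n\big(e^{-2F/n}\Delta\Phi_0\big)(Y_0)\,\eta(0)^2+\frac1n\big(e^{-2F/n}\Delta\Phi_1\big)(Y_1)\,\eta(L)^2\ge0.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T=\gamma'$, and denote by $F_s,F_{ss}$ the derivatives of $F\circ\gamma$. The Euler--Lagrange equation is $\nabla_TT=\nabla^\perp F$, where $\nabla^\perp F$ is the component of $\nabla F$ normal to $T$. Hence $F_{ss}=\nabla^2F(T,T)+|\nabla^\perp F|^2$.

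Let $E_1,\dots,E_n$ be an orthonormal frame that is parallel in the normal bundle of $\gamma$, so that $\nabla_TE_i=-(E_iF)T$. The second derivative of $\int e^Fds$ under the variation $\exp(\varepsilon\phi E_i)$ is
$$
\int_0^Le^F\Big[\phi'^2+\phi^2\big(\nabla^2F(E_i,E_i)-(E_iF)^2-\sec(T,E_i)\big)\Big]ds.
$$
The sum over $i$ equals
$$
\Sigma:=\int_0^Le^F\Big[n\phi'^2+\phi^2\big(\Delta F-F_{ss}-\Ric(T,T)\big)\Big]ds.
$$
Put $\phi=e^{-F/n}\eta$ and integrate the term with $F_{ss}$ by parts. The terms with $\eta\eta'$ cancel, and we get
\begin{equation}\label{sum}
\begin{split}
\Sigma&=\int_0^Le^{\beta F}\Big[n\eta'^2+\eta^2\Big(\Delta F+\frac{n-1}{n}F_s^2-\Ric(T,T)\Big)\Big]ds-\big[e^F\phi^2F_s\big]_0^L\\
&\le nI(\eta)-\big[e^F\phi^2F_s\big]_0^L.
\end{split}
\end{equation}
This proves (1) for smooth $\eta$ supported in $(0,L)$, and then for all $\eta$ by approximation.

In case (2), the first variation gives $\nabla\Phi_0=e^FT$ at $Y_0$. Prolong $\gamma$ slightly as a geodesic of $e^{2F}g$. The function $s\mapsto\Phi_0(\gamma(s))+\int_s^Le^F$ has a local minimum at $0$, and $\nabla\Phi_0\perp\nabla_TT$ there. So $\nabla^2\Phi_0(T,T)\ge e^FF_s$ at $Y_0$. In the same way, $\nabla^2\Phi_1(T,T)\ge-e^FF_s$ at $Y_1$. The end $Y_i$ contributes $\phi^2\big(\Delta\Phi_i-\nabla^2\Phi_i(T,T)\big)$ to the summed second variation. Adding these contributions to~\eqref{sum} cancels the boundary term and proves (2).
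\end{proof}

It is essential for us that the weight enters the following estimate additively, with coefficient one.

\begin{lemma}\label{lem:sturm}
Let $\mu>0$, and let $U\in C^1[0,L]$ satisfy $0\le U\le\delta$ and $|U'|\le\mu$. Suppose that
$$
\int_0^Le^U(\eta'^2-\mu^2\eta^2)\,ds\ge0
$$
for all Lipschitz $\eta$ vanishing at the ends. Then $\mu L\le\pi+\delta$.
\end{lemma}

\begin{proof}
Extend $U$ as a constant to $s>L$, and solve $(e^Uy')'+\mu^2e^Uy=0$ with $y(0)=0$, $y'(0)=1$. By Jacobi's necessary condition, $y$ has no zeros in $(0,L)$. Define the angle $\psi$ by $y'/y=\mu\cot\psi$, $\psi(0)=0$. Then
$$
\psi'=\mu+U'\sin\psi\cos\psi\ge\mu/2.
$$
So $\psi$ increases and reaches $\pi$ at some $L_1\ge L$. Integrating by parts, we obtain
$$
\mu L_1-\pi=-\int_0^{L_1}U'\sin\psi\cos\psi\,ds=\int_0^\pi U\cos2\psi\,d\psi\le\delta\int_0^\pi\max(\cos2\psi,0)\,d\psi=\delta.\qedhere
$$
\end{proof}

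\subsection{Proof of Theorem~\ref{th1}}

Define
$$
f(t):=\int_0^t\frac{\lambda^2}{h(x)}\,dx.
$$
This function is smooth on $[0,R]$, and $0\le f'\le\lambda=f'(0)$. Since $h\ge\lambda$ and $nc\ge-\lambda^2$, we have
\begin{equation}\label{hc}
h^2+c\ge\Big(1-\frac1n\Big)h^2.
\end{equation}
Therefore
$$
f''-nhf'=-\lambda^2\frac{h^2+c}{h^2}-n\lambda^2\le-K,\qquad K:=\Big(n+1-\frac1n\Big)\lambda^2.
$$
For $\theta<1$, Lemma~\ref{lem:smooth} gives an admissible function $F$ with $F\le f(r)$, $|\nabla F|\le\lambda$ and
$$
\omega\ge c+\frac{\theta^2K}{n}-\frac{n-1}{n^2}\lambda^2=\kappa^2-(1-\theta^2)\frac Kn=:\mu_\theta^2.
$$
By~\eqref{hc} at $t=0$ we have $\beta\lambda<\kappa$. Hence $\beta\lambda\le\mu_\theta$ for $\theta$ close to $1$.

Join two arbitrary points by an $F$-shortest curve $\gamma$. Lemma~\ref{lem:second} and Lemma~\ref{lem:sturm}, with $U=\beta F\circ\gamma$, give $\mu_\theta L\le\pi+\beta f(r)$. Letting $\theta\to1$, we obtain
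\begin{equation}\label{main}
\kappa\diam\Omega\le\pi+\Big(1-\frac2n\Big)f(r).
\end{equation}
Since $\beta f(r)\le\beta\lambda r<\kappa r$, the first assertion follows. Taking $h$ as the variable of integration and using~\eqref{hc}, we get
$$
f(r)\le f(R)=\int_\lambda^\infty\frac{\lambda^2\,dh}{h(h^2+c)}\le\frac{1}{2(1-1/n)}.
$$
So $\beta f(r)\le\frac12$, which is the second assertion. \qed

\section{Estimates for a class of Einstein domains}

In this section we prove Theorem~\ref{th2}. The examples are the regions between the horizon and the photon sphere in the Riemannian Schwarzschild--Tangherlini metrics with a cosmological constant. These metrics are classical, and so is the umbilicity of photon spheres~\cite{CVE}.

After rescaling we may assume that $\kappa=1$, that is, $c=1-\lambda^2$. For $n\ge3$ and $m>0$ consider
$$
g=\frac{d\rho^2}{V}+V\,dx^2+\rho^2g_{S^{n-1}},\qquad V(\rho)=1-c\rho^2-m\rho^{2-n}.
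$$
The eigenvalues of its Ricci tensor are
$$
-\frac{V''}{2}-\frac{(n-1)V'}{2\rho}\qquad\text{and}\qquad\frac{(n-2)(1-V)-\rho V'}{\rho^2},
$$
and both are equal to $nc$. The principal curvatures of a level set of $\rho$ are $\sqrt V/\rho$ and $V'/(2\sqrt V)$.

Put $\rho_1=\sqrt{1-2/n}$ and $m=\frac2n\rho_1^{n-2}$. With $\rho=\rho_1e^{-t/n}$ we have
$$
\frac{V}{\rho^2}=\lambda^2-\zeta(t),\qquad\zeta(t):=\frac{2(e^t-1)-n(e^{2t/n}-1)}{n-2}.
$$
Here $\zeta(0)=\zeta'(0)=0$, and $\zeta''>0$ for $t\ge0$. The first two relations say that $V=\lambda^2\rho^2$ and $\rho V'=2V$ at $\rho_1$. So all principal curvatures of the hypersurface $\rho=\rho_1$ are equal to $\lambda$.

Let $t_0>0$ be the root of $\zeta(t_0)=\lambda^2$. Then $\rho_0=\rho_1e^{-t_0/n}$ is a simple zero of $V$. If $x$ has period $4\pi/V'(\rho_0)$, the metric extends smoothly over $\rho=\rho_0$. The region $\rho_0\le\rho\le\rho_1$ becomes a manifold $\Omega_n\cong D^2\times S^{n-1}$ of the class $\mathcal C_n(c,\lambda)$.

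By convexity, $\zeta(t)\le\lambda^2t/t_0$ on $[0,t_0]$. Hence the inradius of $\Omega_n$ is
\begin{equation}\label{inr}
r=\int_{\rho_0}^{\rho_1}\frac{d\rho}{\sqrt V}=\frac1n\int_0^{t_0}\frac{dt}{\sqrt{\lambda^2-\zeta(t)}}\le\frac{2t_0}{\lambda n}.
\end{equation}
The projection of $\Omega_n$ onto the round sphere $S^{n-1}$ of radius $\rho_0$ does not increase distances, and it maps $\partial\Omega_n$ onto the whole sphere. So every $O\in\Omega_n$ is at distance at least $\pi\rho_0$ from some boundary point. This gives
\begin{equation}\label{low}
d(\Omega_n)\ge\pi\rho_0-r.
\end{equation}
Finally, $\zeta(2\log n)\to\infty$, so $t_0\le2\log n$ for large $n$. Thus $\rho_0=1-O((\log n)/n)$ and $r=O((\log n)/n)$. Theorem~\ref{th2} is proved. \qed

\begin{remark}
The constant of~\cite{BD} fails already for Ricci-flat domains of dimension four. For $n=3$ and $V=1-1/\rho$ we have $\rho_0=1$, $\rho_1=3/2$, $\lambda=2/\sqrt{27}$ and $r<1.53$. Then~\eqref{low} gives $\lambda\,d(\Omega)>0.62>\sqrt2-1$.
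\end{remark}

\begin{remark}\label{rem:horo}
Fix $n\ge3$ and $c=-1$, and let $m\to\infty$, with $\rho_1^{n-2}=nm/2$. The boundary has normal curvature $\lambda=\big(1+(1-2/n)\rho_1^{-2}\big)^{1/2}>1$. Here $\rho_0\sim m^{1/n}$, while $r=O(\log m)$ by the scale-invariant inequality~\eqref{inr}. So the width tends to infinity by~\eqref{low}.
\end{remark}

\section{Proofs of the estimates in large dimension}

The lower bounds in Theorem~\ref{th3} follow from Theorem~\ref{th2}, since $D_n\ge d_n$. It remains to prove the upper bounds. We again normalize $\kappa=1$, so that $c=1-\lambda^2$. Then
$$
r\le R=\int_0^\infty\frac{dy}{1+2\lambda y+y^2}<\frac\pi2.
$$
All constants in this section may depend on $\lambda$, but never on $n$ or $\Omega$.

\subsection{Auxiliary results for the proof of Theorem~\ref{th3}}

We now use conformal factors that grow rapidly away from the boundary. Apply Lemma~\ref{lem:smooth} with $f(t)=t$ and $\theta=1-1/n$. This gives a smooth function $v$, equal to $(1-1/n)u$ near $\partial\Omega$, with
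$$
0\le v\le r,\qquad|\nabla v|\le1,\qquad\Delta v\le-(n-2)\lambda.
$$
For $C\ge\max(1,2\lambda)$ put
\begin{equation}\label{weight}
w=e^F:=1+\frac\lambda C\big(e^{Cv}-1\big),\qquad A:=c+\lambda C\ge\frac{\lambda C}{2}.
\end{equation}
The function $F$ is admissible, and $dw/dv=\lambda+C(w-1)$. As a function of $v\in[0,R]$, it is bounded together with its first two derivatives by a constant depending on $C$. Therefore
$$
w\omega\ge cw+\lambda\frac{dw}{dv}-O(1/n)=1+A(w-1)-O(1/n).
$$
Also $e^{\beta F}\le w$ and $e^{\beta F}=w(1+O(1/n))$. Hence, along any $F$-shortest curve,
\begin{equation}\label{index}
I(\eta)\le\int_0^L\Big[\eta'^2-(1-\varepsilon_n)\eta^2+(w-1)\big(\eta'^2-A\eta^2\big)\Big]ds,\qquad\varepsilon_n:=\frac{K(C)}{n}.
\end{equation}
We always choose $C$ first, and then take $n$ so large that $\varepsilon_n\le\frac14$. Denote by $\dist_w$ the distance in the metric $w^2g$.

\begin{lemma}\label{lem:bdry}
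There is a constant $K_1$, independent of $C$, such that $\dist_w(Y,Z)\le K_1$ for all $Y,Z\in\partial\Omega$.
\end{lemma}

\begin{proof}
Let $\gamma$ be $F$-shortest from $Y$ to $Z$. Since $v(\gamma(s))\le\min(s,L-s)$, we have $w\le2$ whenever $\min(s,L-s)\le1/C$. So we may assume that $L>2/C$. Lemma~\ref{lem:second} and~\eqref{index}, with $\eta=\min(Cs,1,C(L-s))$, give
$$
A\int_{1/C}^{L-1/C}(w-1)\,ds\le4C.
$$
Hence $\int_0^L(w-1)\,ds\le K_2:=2+8/\lambda$. Taking next $\eta=\sin(\pi s/L)$, we get
$$
0\le\frac{\pi^2}{L^2}\Big(\frac L2+K_2\Big)-\frac L4.
$$
This bounds $L$, and therefore also $\int_0^Lw\,ds\le L+K_2$.
\end{proof}

\subsection{Proof of the diameter estimate in Theorem~\ref{th3}}

Fix $\tau\in(0,\pi/4)$ with $\lambda\sin\tau\le1$. We will show that $\diam\Omega\le\pi+5\tau$ for all large $n$. The constants $K_3,K_4,K_5$ below depend only on $\lambda$ and $\tau$.

We join two given points by a broken curve. Its end parts are ordinary geodesics, and its middle part is $F$-shortest. The two break points are found by minimization, with a penalty on their depth.

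\smallskip
A) \emph{The variational problem.} Choose smooth non-decreasing functions $k$ and $\chi$ on $[0,\pi/2)$ such that
\begin{itemize}
\item $k=0$ on $[0,\tau]$, $k(a)\le\lambda\tan a$ everywhere, and $k(a)=\lambda\tan a$ for $a\ge2\tau$;
\item $\chi=0$ near $0$, $\chi<1$ on $[0,\tau)$, and $\chi=1$ on $[\tau,\pi/2)$.
\end{itemize}
Put $G(a):=\int_0^a\chi\sqrt{1+k^2}$. Then $G(a)\to\infty$ as $a\to\pi/2$.

Let $P_0,P_1\in\Omega$ with $|P_0P_1|>\pi$. Define
$$
\Psi_i(Y):=G(|P_iY|)+k(|P_iY|)\,v(Y)
$$
if $|P_iY|<\pi/2$, and $\Psi_i(Y):=+\infty$ otherwise. Let $(Y_0,Y_1)$ minimize
$$
\Psi_0(Y_0)+\dist_w(Y_0,Y_1)+\Psi_1(Y_1)
$$
over $\Omega\times\Omega$. Using the boundary points nearest to $P_0$ and $P_1$ as competitors, we see from Lemma~\ref{lem:bdry} that the minimum is at most $K_3:=2G(R)+K_1$. So the numbers $a_i:=|P_iY_i|$ are at most some $a_*<\pi/2$ depending only on $\lambda$ and $\tau$. In particular, $Y_0\ne Y_1$. Let $\gamma$ be $F$-shortest from $Y_0$ to $Y_1$. Its length satisfies $L\le K_3$.

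In steps B) and C) we consider $Y_0$. The point $Y_1$ is treated in the same way.

\smallskip
B) \emph{The break points are interior and close to the boundary.} Let $T=\gamma'(0)$. Let $W$ be the terminal unit tangent vector of a shortest geodesic from $P_0$ to $Y_0$, with $W=0$ if $Y_0=P_0$. Evaluate $G$, $k$ and their derivatives at $a_0$. By the first variation formula,
\begin{equation}\label{first}
\big\langle(G'+k'v)W+k\nabla v-wT,\;X\big\rangle\ge0
\end{equation}
for the initial velocity $X$ of every curve in $\Omega$ that starts at $Y_0$.

Suppose that $Y_0\in\partial\Omega$, and let $\nu$ be the outer normal there. Then $v=0$, $w=1$, $\langle W,\nu\rangle\ge0$ and $\langle T,\nu\rangle<0$. Vectors $X$ tangent to $\partial\Omega$ give $G'W^\top=T^\top$ for the tangential components, and $X=-\nu$ gives
$$
k\ge G'\langle W,\nu\rangle-\langle T,\nu\rangle>G'\langle W,\nu\rangle\ge0.
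$$
So $k>0$, whence $a_0>\tau$ and $G'^2=1+k^2$. But then
$$
k^2>G'^2\langle W,\nu\rangle^2=G'^2-|T^\top|^2\ge k^2,
$$
a contradiction.

Thus $Y_0$ is an interior point, and the vector in~\eqref{first} vanishes. This yields
$$
1\le w(Y_0)\le G'+k'v+k\le K_4.
$$
If $a_0<\tau$, then $G'+k'v+k=\chi(a_0)<1$, so we must have $a_0\ge\tau$. By~\eqref{weight}, the upper bound on $w(Y_0)$ gives
$$
v(Y_0)\le\delta_C:=\frac1C\log\Big(1+\frac{CK_4}{\lambda}\Big),
$$
and $\delta_C\to0$ as $C\to\infty$.

\smallskip
C) \emph{The contribution of the break points.} Following Calabi~\cite{Ca}, move $P_0$ slightly along the geodesic towards $Y_0$. This gives a smooth function $\hat a\ge|P_0\,\cdot\,|$ near $Y_0$ such that, at $Y_0$,
$$
\hat a=a_0,\qquad|\nabla\hat a|=1,\qquad\Delta\hat a\le n\ct_c(a_0)+1.
$$
Since $G$ and $k$ are non-decreasing, the smooth function $\Phi_0:=G(\hat a)+k(\hat a)v$ touches $\Psi_0$ from above at $Y_0$. We have
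$$
\Delta\Phi_0=(G'+k'v)\Delta\hat a+k\Delta v+G''+k''v+2k'\langle\nabla\hat a,\nabla v\rangle.
$$
As $\tau\le a_0\le a_*$, it follows that
$$
\frac1n\Delta\Phi_0(Y_0)\le B+K_5\Big(\delta_C+\frac1n\Big),\qquad B:=\sqrt{1+k^2}\,\ct_c(a_0)-\lambda k.
$$

Since $c<1$, for $0<a<\pi/2$ we have $\sn_ca\ge\sin a$, and hence
$$
\ct_c^2a=\sn_c^{-2}a-c\le\cot^2a+\lambda^2.
$$
If $k=\lambda\tan a_0$, this gives
$$
B\le(1+\lambda^2\tan^2a_0)\cot a_0-\lambda^2\tan a_0=\cot a_0.
$$
That covers the case $a_0\ge2\tau$. If $\tau\le a_0<2\tau$, we use that $B$ is a convex function of $k\in[0,\lambda\tan a_0]$ to get
$$
B\le\max(\ct_ca_0,\cot a_0)\le\cot\tau+\lambda\le\cot(\tau/2).
$$

Put $b_i=a_i$ if $a_i\ge2\tau$, and $b_i=\tau/2$ otherwise. Then $\tau/2\le b_i<\pi/2$ and $a_i\le b_i+2\tau$. Since $\cot b_i>0$ and $F\ge0$, we have shown that
\begin{equation}\label{ends}
\frac1n\big(e^{-2F/n}\Delta\Phi_i\big)(Y_i)\le\cot b_i+K_5\Big(\delta_C+\frac1n\Big),\qquad i=0,1.
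\end{equation}

\smallskip
D) \emph{Conclusion.} Assume that $b_0+L+b_1\ge\pi+\tau$. Then $L\ge\tau$. Put
$$
\mu:=\frac{\pi}{b_0+L+b_1}\in\Big[\frac{\pi}{\pi+K_3},\frac{\pi}{\pi+\tau}\Big],\qquad\eta(s):=\sin\mu(s+b_0).
$$
On $[0,L]$ we have $|\eta'|\le1$ and $\eta\ge\eta_*:=\sin\frac{\pi\tau}{2(\pi+K_3)}$. Take $C$ so large that $A\eta_*^2\ge1$. Then the term with $w-1$ in~\eqref{index} is non-positive. Moreover,
$$
\int_0^L(\eta'^2-\mu^2\eta^2)\,ds=-\mu\cot(\mu b_0)\,\eta(0)^2-\mu\cot(\mu b_1)\,\eta(L)^2,
$$
and $\mu\cot(\mu b_i)\ge\cot b_i$ because $\mu<1$.

The second part of Lemma~\ref{lem:second} applies to $\gamma$, $\Phi_0$ and $\Phi_1$. Together with~\eqref{index} and~\eqref{ends} it gives
$$
(1-\mu^2-\varepsilon_n)\int_0^L\eta^2ds\le2K_5\Big(\delta_C+\frac1n\Big).
$$
Here $1-\mu^2\ge1-\pi^2/(\pi+\tau)^2$ and $\int_0^L\eta^2ds\ge\tau\eta_*^2$, and these bounds do not depend on $C$ or $n$. Choosing first $C$ and then $n$ large, we reach a contradiction. Therefore
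$$
|P_0P_1|\le a_0+L+a_1\le b_0+L+b_1+4\tau<\pi+5\tau.
$$
As $\tau$ can be arbitrarily small, $\limsup D_n\le\pi$. \qed

\subsection{Proof of the width estimate in Theorem~\ref{th3}}

Fix $C\ge\max(1,2\lambda)$ such that $\sqrt A\ge8\pi\lambda$. We will show that for all large $n$
\begin{equation}\label{goal}
\diam\Omega-r\le\pi-\frac{\log n}{5\lambda n}.
\end{equation}
There are three cases, according to the size of the inradius.

\smallskip
1) Let $r\le\frac{\log n}{2\lambda n}$. Define $f$ by $f(0)=0$ and
$$
f'(t)=\lambda\big(1+n^{-1/2}-n^{-1/2}e^{n\lambda t}\big).
$$
On $[0,r]$ we have $0<f'\le\lambda$, and
$$
f''-nhf'\le f''-n\lambda f'=-n\lambda^2(1+n^{-1/2}).
$$
Lemma~\ref{lem:smooth} with $\theta=1-1/n$ gives an admissible function $F$ for which
$$
\omega\ge1+\lambda^2n^{-1/2}-O(1/n),\qquad1\le e^{\beta F}\le e^{\lambda r}=1+O\Big(\frac{\log n}{n}\Big).
$$
By Lemma~\ref{lem:second} with $\eta=\sin(\pi s/L)$, every $F$-shortest curve satisfies $L^2\min\omega\le\pi^2e^{\lambda r}$. Hence
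$$
\diam\Omega\le\pi-\frac{\pi\lambda^2}{2\sqrt n}+O\Big(\frac{\log n}{n}\Big),
$$
which implies~\eqref{goal} for large $n$.

\smallskip
2) Let $\frac{\log n}{2\lambda n}\le r\le1/C$. For the weight~\eqref{weight} we then have $w-1\le2\lambda r$. Consider an $F$-shortest curve with $L\ge\pi$, and take $\eta=\sin(\pi s/L)$. Then $|\eta'|\le1$, and the set where $A\eta^2<1$ has measure at most $L/\sqrt A$. Lemma~\ref{lem:second} and~\eqref{index} give
$$
0\le\frac L2\Big(\frac{\pi^2}{L^2}-1+\varepsilon_n\Big)+\frac{2\lambda rL}{\sqrt A}.
$$
Thus $\pi^2/L^2\ge1-\xi$, where $\xi:=\varepsilon_n+\frac{r}{2\pi}\le\frac12$. It follows that $L\le\pi(1+\xi)$. Therefore
$$
\diam\Omega-r\le\pi-\frac r2+\pi\varepsilon_n\le\pi-\frac{\log n}{4\lambda n}+O(1/n),
$$
and~\eqref{goal} holds for large $n$.

\smallskip
3) Let $r\ge1/C$. By the diameter estimate proved above, $\diam\Omega-r\le\pi-\frac1{2C}$ for large $n$. This again gives~\eqref{goal}.

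\smallskip
Since $d(\Omega)\le\diam\Omega-r$, Theorem~\ref{th3} is proved. \qed

\begin{thebibliography}{99}

\bibitem{AB} S.~Alexander, R.~Bishop, \emph{Extrinsic curvature of semiconvex subspaces in Alexandrov geometry}, Ann. Global Anal. Geom. \textbf{37} (2010).

\bibitem{AX} G.~Antonelli, K.~Xu, \emph{New spectral Bishop--Gromov and Bonnet--Myers theorems and applications to isoperimetry}, preprint, 2024.

\bibitem{BGL} D.~Bakry, I.~Gentil, M.~Ledoux, \emph{Analysis and geometry of Markov diffusion operators}, Springer, 2014.

\bibitem{BD} A.~Borisenko, K.~Drach, \emph{Closeness to spheres of hypersurfaces with normal curvature bounded below}, Sb. Math. \textbf{204} (2013); arXiv:1212.6485.

\bibitem{BM} A.~Borisenko, V.~Miquel, \emph{Total curvatures of convex hypersurfaces in hyperbolic space}, Illinois J. Math. \textbf{43} (1999).

\bibitem{Ca} E.~Calabi, \emph{An extension of E.~Hopf's maximum principle with an application to Riemannian geometry}, Duke Math. J. \textbf{25} (1958).

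\bibitem{CVE} C.-M.~Claudel, K.~S.~Virbhadra, G.~F.~R.~Ellis, \emph{The geometry of photon surfaces}, J. Math. Phys. \textbf{42} (2001).

\bibitem{Dr1} K.~Drach, \emph{Some sharp estimates for convex hypersurfaces of pinched normal curvature}, arXiv:1402.2685.

\bibitem{Dr2} K.~Drach, \emph{The Blaschke rolling theorem in Riemannian manifolds of bounded curvature}, arXiv:2404.02739.

\bibitem{Fu} Y.~Fujitani, \emph{A remark on the compactness of manifolds with non-negative Ricci curvature and uniformly convex boundary}, arXiv:2611.04866.

\bibitem{GL} J.~Ge, R.~Li, \emph{Radius estimates for Alexandrov space with boundary}, arXiv:1812.02571.

\bibitem{HK} E.~Heintze, H.~Karcher, \emph{A general comparison theorem with applications to volume estimates for submanifolds}, Ann. Sci. \'Ecole Norm. Sup. \textbf{11} (1978).

\bibitem{Ka} A.~Kasue, \emph{Ricci curvature, geodesics and some geometric properties of Riemannian manifolds with boundary}, J. Math. Soc. Japan \textbf{35} (1983).

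\bibitem{Li} M.~Li, \emph{A sharp comparison theorem for compact manifolds with mean convex boundary}, arXiv:1204.1695.

\bibitem{SY} Y.~Shen, R.~Ye, \emph{On the geometry and topology of manifolds of positive bi-Ricci curvature}, arXiv:dg-ga/9708014.

\bibitem{Wa} F.-Y.~Wang, \emph{Estimates of the first Neumann eigenvalue and the log-Sobolev constant on non-convex manifolds}, Math. Nachr. \textbf{280} (2007).

\bibitem{YZ} Z.~Yan, X.~Zhu, \emph{Nonnegative Ricci curvature and uniformly convex boundary forces compactness}, arXiv:2605.31477.

\end{thebibliography}

\end{document}
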